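# Many embedded primes from one monomial curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give one short proof of the two theorems of Kim and Swanson on prime ideals whose powers have exponentially many embedded primes. The ideals are obtained by substituting products of linear polynomials into the equations of the curve $(t^3,t^4,t^5)$.*

*Keywords and phrases:* embedded primes, powers of prime ideals, monomial curves, free extensions.

*2020 Mathematics Subject Classification.* Primary 13B25, 13F20.

&nbsp;

This note grew out of the paper [5], in which Kim and Swanson showed that the square of a prime ideal in a polynomial ring can have a number of associated primes exponential in the number of variables. They gave two constructions. For [5, Theorem 4.1] they take Huneke's result [4] on the powers of the ideal of a monomial curve, adjoin variables, and then *split* each variable into a product of new ones. For [5, Theorem 4.3], in which the height is about half as large, they develop a second operation, called *spreading*. They prove that it is compatible with Rees algebras and apply it to an extended Rees algebra in nine variables, which they analyze by means of eighteen binomials.

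We show that the monomial curve suffices for both results. The new observation is that the count depends on the number of *factors* of each substituted polynomial, and these factors need not be variables. Over any field, $v+v'$ variables leave room for $2vv'$ suitable linear factors, so one coordinate of the curve can do the work of two. Theorem 3.1 lists the embedded primes after such a substitution, and the two theorems of [5] are its special cases Theorems 3.2 and 3.3. In the second case the lower bound for the square becomes a larger, exact count for every power beyond the first. The proof needs no spreading, no Rees algebras, no tracking of primary components through successive splittings, and no result from [4].

One clause of [5, Theorem 4.1] requires care. Its degree bounds, $3$ and $10$, are those of the generators before splitting, and we prove them in that sense. They are false as bounds on the total degree after splitting, whatever the construction. We show this in Proposition 3.4, on which the theorems do not depend.

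Several ingredients are due to others. Substituting into this particular curve is the idea of Kim and Swanson, and Lemma 1.1 adapts their results on splitting. Earlier substitutions that preserve primeness are in McCullough and Peeva [7] and in Ananyan and Hochster [1]. The curve is the classical example of a prime ideal whose square is not primary (see Northcott [8]), and the identity and the comparison of weights in Section 2 are standard for it. The filtration argument in Theorem 3.1 is the usual one for flat extensions (compare [6, Theorem 23.2]).

Section 1 treats the substitution, Section 2 treats the curve, and Section 3 combines them.

Throughout, $k$ is an arbitrary field. Besides the elementary properties of associated primes, the theorems use two textbook facts.

* *Unmixedness* [6, §17]. In a Cohen–Macaulay ring, if an ideal of height $r$ is generated by $r$ elements, then none of its positive powers has an embedded prime.
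* *Prime filtrations* [2, Proposition I.7.4]. A finitely generated graded module over a Noetherian graded ring $S$ has a finite filtration whose factors, up to shifts, are of the form $S/\mathfrak q$ with $\mathfrak q$ a homogeneous prime ideal.

## 1. Substitution, freeness, prime ideals

In this section we place a polynomial ring $S$ inside a larger one. Prime ideals of $S$ that contain no variable stay prime, while the ideal generated by the variables acquires many components.

**Set-up:** Let $U_1,\ldots,U_m$ be disjoint non-empty finite sets of variables, and let $R=k[U_1,\ldots,U_m]$. For each $i$ choose $u_i\in U_i$, and let $h_i$ be a product of $N_i-1\ge 0$ pairwise non-proportional polynomials of degree one in the variables $U_i\setminus\{u_i\}$. Set
$$
x_i=u_ih_i,\qquad S=k[x_1,\ldots,x_m]\subseteq R,\qquad \mathfrak m=(x_1,\ldots,x_m)S.
$$
Thus $x_i$ has $N_i$ distinct linear factors.

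**Lemma 1.1.** *In this set-up the following hold.*

1. *The $x_i$ are algebraically independent over $k$, and $R$ is a free $S$-module.*
2. *If $\mathfrak p$ is a prime ideal of $S$ that contains no $x_i$, then $\mathfrak pR$ is a prime ideal of the same height.*
3. *The associated primes of $R/\mathfrak mR$ are the $N_1\cdots N_m$ ideals $(\ell_1,\ldots,\ell_m)$, where $\ell_i$ is a linear factor of $x_i$. Each has height $m$.*

*Proof.* (1) Fix a monomial order. The leading monomials $\operatorname{in}(x_i)$ are non-constant and pairwise coprime. So each monomial of $R$ is uniquely of the form $\mu\prod_i\operatorname{in}(x_i)^{a_i}$, where $\mu$ is a monomial divisible by no $\operatorname{in}(x_i)$. Hence the polynomials $\mu\prod_i x_i^{a_i}$ form a $k$-basis of $R$, which gives both claims.

(2) By (1), $R/\mathfrak pR$ is a non-zero free module over the domain $S/\mathfrak p$. Hence $x_1\cdots x_m$ is a non-zerodivisor on it, and so is its factor $h=h_1\cdots h_m$. Let $W$ be the set of variables of $R$ other than $u_1,\ldots,u_m$. Once $h$ is inverted, replacing each $u_i$ by $x_i$ is a change of variables, so $R_h=S[W]_h$. Therefore $R/\mathfrak pR$ embeds in the domain $(S/\mathfrak p)[W]_h$. Adjoining $W$ and inverting $h$ do not change the height.

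(3) A prime ideal contains $\mathfrak mR$ exactly when it contains a linear factor $\ell_i$ of each $x_i$. The $\ell_i$ involve disjoint sets of variables, so $(\ell_1,\ldots,\ell_m)$ is a prime ideal of height $m$ that meets $k[U_i]$ in $(\ell_i)$. These ideals are thus distinct, and they are the minimal primes of $\mathfrak mR$. By unmixedness there are no other associated primes. ∎

## 2. The monomial curve

This section contains the only example that we need. Let $m\ge3$ and write $x,y,z$ for $x_1,x_2,x_3$. Grade $S$ by giving $x_1,\ldots,x_m$ the weights $3,4,5,8,\ldots,8$. Let $\mathfrak p\subseteq S$ be generated by
$$
f_1=y^2-xz,\qquad f_2=yz-x^3,\qquad f_3=z^2-x^2y,\qquad f_i=x_i-y^2\quad(4\le i\le m).
$$
Each generator is homogeneous of weight $8$, $9$ or $10$.

**Proposition 2.1.** *The ideal $\mathfrak p$ is prime of height $m-1$ and contains no $x_i$. For every $e\ge2$, the module $S/\mathfrak p^e$ has a finite filtration with each factor isomorphic to $S/\mathfrak p$ or $S/\mathfrak m$, and it has a submodule isomorphic to $S/\mathfrak m$.*

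*Proof.* The map $S\to k[t]$ that sends a variable of weight $a$ to $t^a$ kills $\mathfrak p$. The form of the $f_i$ shows that $1,y,z$ generate $S/\mathfrak p$ as a $k[x]$-module, and their images $1,t^4,t^5$ are linearly independent over $k[t^3]$. Hence $S/\mathfrak p\cong k[t^3,t^4,t^5]$, which proves the first statement.

The homogeneous elements of this ring are scalar multiples of powers of $t$. So $\mathfrak p$ and $\mathfrak m$ are the only homogeneous prime ideals containing $\mathfrak p^e$, and a graded prime filtration of $S/\mathfrak p^e$ has the stated factors. In particular, $\operatorname{Ass}(S/\mathfrak p^e)\subseteq\{\mathfrak p,\mathfrak m\}$.

Finally,
$$
f_2^2-f_1f_3=xw,\qquad\text{where } w=x^5-3x^2yz+xy^3+z^3 .
$$
Thus $x\cdot wf_1^{e-2}\in\mathfrak p^e$. But $wf_1^{e-2}\notin\mathfrak p^e$, because it is non-zero of weight $15+8(e-2)=8e-1$, while the generators of $\mathfrak p^e$ have weight at least $8e$. So $x$ lies in an associated prime of $S/\mathfrak p^e$. As $x\notin\mathfrak p$, that prime is $\mathfrak m$. ∎

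## 3. Prime ideals with many embedded primes in all higher powers

We now extend $\mathfrak p$ to $R$ and then make two choices of the $h_i$.

**Theorem 3.1.** *In the set-up of Section 1, let $m\ge3$ and $P=(f_1,\ldots,f_m)R$. Then $P$ is a prime ideal of height $m-1$. For every $e\ge2$, the embedded primes of $P^e$ are precisely the $N_1\cdots N_m$ prime ideals of height $m$ listed in Lemma 1.1(3).*

*Proof.* The first statement follows from Proposition 2.1 and Lemma 1.1(2). Tensor the submodule and the filtration of Proposition 2.1 with the free $S$-module $R$. We find that $R/P^e$ contains a copy of $R/\mathfrak mR$ and has a filtration with factors $R/P$ and $R/\mathfrak mR$. Hence
$$
\operatorname{Ass}(R/\mathfrak mR)\subseteq\operatorname{Ass}(R/P^e)\subseteq\{P\}\cup\operatorname{Ass}(R/\mathfrak mR),
$$
and Lemma 1.1(3) finishes the proof. ∎

By unmixedness, $P$ cannot be generated by fewer than $m$ elements, so it is an almost complete intersection. Its generators $f_i$ have total degree at most $3\max_j N_j$ in $R$.

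**Theorem 3.2** (Kim and Swanson [5, Theorem 4.1]). *Let $m\ge3$ and let $v_1,\ldots,v_m$ be positive integers. The polynomial ring over $k$ in $\sum v_i$ variables contains a prime ideal $P$ of height $m-1$, with $m$ generators, such that for each $e\ge2$ the ideal $P^e$ has exactly $\prod v_i$ embedded primes, each of height $m$.*

*The generators are binomials of degree at most $3$ in $m$ products $x_1,\ldots,x_m$ of variables. They are quasi-homogeneous of degree at most $10$ for suitable positive rational weights on the variables.*

*Proof.* Apply Theorem 3.1 with $|U_i|=N_i=v_i$ and with $x_i$ the product of the variables in $U_i$. For the last claim, divide the weight of $x_i$ equally among these variables. ∎

When all $v_i$ equal a fixed $v\ge2$, the count is $v^m=(\sqrt[v]{v})^{mv}$, which grows exponentially with the number $mv$ of variables.

**Theorem 3.3** (strengthening [5, Theorem 4.3]). *Let $m=2n+7\ge9$ and let $v_1,\ldots,v_m$ be positive integers. The polynomial ring over $k$ in $\sum v_i$ variables contains a prime ideal $P$ of height $n+4=\frac{m+1}{2}$ such that for each $e\ge2$ the ideal $P^e$ has exactly $2^{n+2}\prod_{i=1}^m v_i$ embedded primes. In particular, the number of embedded primes of $P^2$ is at least*
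$$
\prod_{i=1}^m v_i+v_1v_2\prod_{i=n+3}^m v_i,
$$
*which equals $v^m+v^{(m+7)/2}$ when all $v_i$ equal $v$.*

*Proof.* We apply Theorem 3.1 with $n+5$ sets of variables. For $1\le i\le n+2$ take
$$
|U_i|=v_{2i-1}+v_{2i},\qquad N_i=2v_{2i-1}v_{2i}.
$$
Since $v\le2^{v-1}$ for every positive integer $v$, we have $N_i\le2^{|U_i|-1}$. So $U_i\setminus\{u_i\}$ has at least $N_i-1$ non-empty subsets. The sums of the variables in these subsets are pairwise non-proportional, and we let $h_i$ be the product of $N_i-1$ such sums.

Let the last three sets have $v_{m-2}$, $v_{m-1}$ and $v_m$ variables, and for each of them let $x_i$ be the product of its variables. Then $R$ has $\sum v_i$ variables, $P$ has height $n+4$, and $\prod N_i=2^{n+2}\prod v_i$. The lower bound follows because each of its two summands is at most $\prod v_i$. ∎

These generators have total degree at most $6(\max v_i)^2$, independently of $m$. Unlike the ideals in the proof of [5, Theorem 4.3], ours need not be binomial, and all their embedded primes have height $n+5$.

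Both theorems are now proved. It remains to explain why the bounds $3$ and $10$ in Theorem 3.2 cannot refer to total degree. We use Bézout's inequality [3, Theorem 1]: for affine algebraic sets over an algebraically closed field, $\deg(X\cap Y)\le\deg X\cdot\deg Y$, where $\deg$ is the sum of the degrees of the irreducible components.

**Proposition 3.4.** *Let $R$ be a polynomial ring over an algebraically closed field $k$, and let $P\subseteq R$ be a prime ideal of height $m-1\ge1$ generated by $m$ polynomials of total degree at most $d$. Then each power of $P$ has at most $d^m-d$ embedded primes of height $m$.*

*Proof.* Let $L$ be the $k$-span of the generators. Choose $g_1,\ldots,g_{m-1}\in L$ successively, with $g_j$ outside the minimal primes of $(g_1,\ldots,g_{j-1})$ and outside $(g_1,\ldots,g_{j-1})R_P+P^2R_P$. This is possible because each step excludes only finitely many proper subspaces of $L$. Then $J=(g_1,\ldots,g_{m-1})$ has height $m-1$ and satisfies $JR_P=PR_P$. Moreover $P=J+(g_m)$ for some non-zero $g_m\in L$.

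Let $D$ be the union of the components of $V(J)$ other than $V(P)$. Then $\deg D\le d^{m-1}-1$, and $g_m$ vanishes identically on no component of $D$.

Let $Q$ be an embedded prime of $P^e$ of height $m$. If $V(Q)\not\subseteq D$, then $JR_Q$ is $PR_Q$-primary by unmixedness, so $JR_Q=PR_Q$. By unmixedness again, $P^eR_Q$ has no embedded primes, a contradiction. Thus $V(Q)\subseteq D\cap V(g_m)$, and since $V(Q)$ has codimension $m$, it is a component of this intersection. There are at most $d(d^{m-1}-1)$ such components. ∎

**Remark 3.5.** Over such a field, when all $v_i$ equal $3$, no ideal as in the first paragraph of Theorem 3.2 has $m$ generators of total degree at most $3$. When all $v_i$ equal $10$, total degree at most $10$ is impossible, and hence so is weighted degree at most $10$ for positive integer weights. Cubic generators are possible if the height is raised by three, as in the last example below.

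**Examples 3.6.** In each example $k$ is any field and $e\ge2$ is arbitrary.

1. Theorem 3.3 with $m=9$ and all $v_i=2$ gives a prime ideal $P$ of height $5$ in $18$ variables such that $P^e$ has $4096$ embedded primes. The lower bound in [5] is $768$, for $e=2$.
2. With $m=11$ and all $v_i=2$ we get height $6$, $22$ variables and $32768$ embedded primes. The lower bound in [5] is $2560$, for $e=2$.
3. In Theorem 3.1 let $m=n+3$. Take $U_i=\{u_i\}$ and $x_i=u_i$ for $i\le3$, and take $U_i=\{u_i,s_i\}$ and $x_i=u_is_i(s_i+1)$ for $i\ge4$. Then $P$ is an almost complete intersection prime ideal of height $n+2$, generated in total degree at most $3$, and $P^e$ has exactly $3^n$ embedded primes. The ring has $2n+3$ variables, which is at most $3n$ when $n\ge3$.

## References

1. T. Ananyan and M. Hochster, Small subalgebras of polynomial rings and Stillman's conjecture, *J. Amer. Math. Soc.* **33** (2020), 291–309.
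2. R. Hartshorne, *Algebraic Geometry*, Springer-Verlag, 1977.
3. J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, *Theoret. Comput. Sci.* **24** (1983), 239–277.
4. C. Huneke, The primary components of and integral closures of ideals in 3-dimensional regular local rings, *Math. Ann.* **275** (1986), 617–635.
5. J. Kim and I. Swanson, Many associated primes of powers of primes, arXiv:1803.05456.
6. H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
7. J. McCullough and I. Peeva, Counterexamples to the Eisenbud–Goto regularity conjecture, *J. Amer. Math. Soc.* **31** (2018), 473–496.
8. D. G. Northcott, *Ideal Theory*, Cambridge University Press, 1953.
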